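\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,bm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\lk}{\underline{\kappa}}
\newcommand{\uk}{\overline{\kappa}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\br}[1]{\langle #1\rangle}
\renewcommand{\vec}[1]{\bm{#1}}
\DeclareMathOperator{\supp}{supp}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\begin{document}

\title[The characteristic function of the half-space]{The Exact Multiplier Range of the Characteristic Function of the Half-space on Weighted Anisotropic Vector-valued Function Spaces}
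\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give necessary and sufficient conditions for the characteristic function of the half-space to be a pointwise multiplier on weighted mixed-norm anisotropic Bessel potential and Triebel-Lizorkin spaces. The results cover all Muckenhoupt weights and all Banach spaces of values. In particular, the UMD property is not needed in the Bessel potential scale.
\end{abstract}

\maketitle

\section{Introduction}

Multiplication by the characteristic function of a half-space is the standard device for passing between function spaces with and without boundary conditions. Its boundedness underlies Seeley's theorem on complex interpolation with boundary conditions \cite{Se}; see \cite{Am,LMV,Ro} for vector-valued and weighted versions of that theorem. On the Bessel potential space $H^s_p(\R^d)$, boundedness for $\frac1p-1<s<\frac1p$ was proved by Shamir \cite{Sh} and Strichartz \cite{St}. On the Triebel-Lizorkin space $F^s_{p,q}(\R^d)$ the range is $\max\{\frac1p-1,d(\frac1p-1)\}<s<\frac1p$, by work of Triebel \cite{Tr} and Franke \cite{Fr}; see also \cite[Section~4.6.3]{RS}.

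Meyries and Veraar \cite{MV} considered functions with values in a Banach space $X$ and the power weights $w_\gamma(t,x')=|t|^\gamma$, where $1<p<\infty$ and $-1<\gamma<p-1$. They obtained the range $\frac{1+\gamma}{p}-1<s<\frac{1+\gamma}{p}$ for Triebel-Lizorkin spaces with $q\ge1$ and, provided that $X$ has the UMD property, for Bessel potential spaces. A shorter proof of the latter result is given in \cite{LMV}, where UMD enters only through a norm equivalence. For general $A_p$ weights, $0<s<1$ and UMD spaces $X$, Lindemulder \cite[Theorem~1.4]{L17} showed that the multiplier property on $H^s_p(\R^d,w;X)$ is equivalent to a scalar inequality of Hardy type.

The work closest to ours is Lindemulder's paper \cite{L21}, which answers a question of Amann \cite{Am} by passing to anisotropic mixed-norm spaces with a power weight in the normal variable. Its result on Bessel potential spaces, \cite[Theorem~3.1]{L21}, is proved for UMD spaces. (This hypothesis is omitted from the statement, but the proof relies on it.) Its result on Triebel-Lizorkin spaces, \cite[Theorem~4.1]{L21}, gives a sufficient condition that requires $s>0$ and deteriorates as $q$ decreases. Nonpositive smoothness is reached in \cite[Corollary~4.5]{L21} when $q\geq1$ and all integrability exponents exceed $1$.

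In this paper we replace both theorems by characterizations. Suppose that the normal variable lies in the $i$-th block of variables, which has anisotropy $a_i$, exponent $p_i$ and weight $w_i$. Theorem~\ref{thm:H} says that, for \emph{every} nonzero Banach space and \emph{all} weights $w_j\in A_{p_j}$, the multiplier property holds in the Bessel potential scale if and only if
\[
-a_i\frac{\lk(w_i')}{p_i'}<s<a_i\frac{\lk(w_i)}{p_i}.
\]
Here $w_i'$ is the dual weight, and the index $\lk$ measures how fast the mass of thin slabs along the boundary decays; for instance $\lk(w_\gamma)=1+\gamma$. We know of no earlier proof without UMD, even in the isotropic case.

Theorem~\ref{thm:F} treats Triebel-Lizorkin spaces with arbitrary exponents $p_j\in(0,\infty)$, $q\in(0,\infty]$ and arbitrary $A_\infty$ weights. The multiplier property holds exactly on an open, possibly empty, interval $(s_-,s_+)$ that depends neither on $q$ nor on $X$. Its upper end is always $a_i\lk(w_i)/p_i$. Its lower end is the growth rate of the powers of a dyadic averaging operator. We evaluate this rate when $w_j\in A_{p_j}$ for all $j$, and also for all exponents when only the normal variable carries a weight. In the second case the answer is the maximum of two competing terms, see \eqref{eq:theta}. For general $A_\infty$ weights in the tangential variables we do not have a closed formula for $s_-$, but our bounds for it contain and enlarge the ranges found in \cite{L21}.

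Both theorems come from one estimate for the commutator of the characteristic function with Littlewood--Paley operators. After its cancellation has been used, this commutator is dominated by positive operators, so the geometry of $X$ plays no role. Several ingredients have precedents. The proof in \cite{LMV} already reduces the problem to a positive kernel, by means of the fractional Laplacian. A gain in the parameter $q$ is exploited for two of the three paraproducts in \cite{MV}, where the idea is attributed to Schmeisser and Sickel. That sequence norms concentrated near a hyperplane do not depend on $q$ is an observation of Frazier and Jawerth \cite{FJ}, whose almost orthogonality technique we also use. Finally, $\lk$ is a weighted relative of the Aikawa codimension, which is applied to multipliers on unweighted spaces in \cite{IV}.

\subsection*{Overview}
Section~\ref{sec:prelim} fixes the setting and collects the maximal inequalities that we need. In Section~\ref{sec:crit} we define $s_\pm$ and prove the commutator estimate and its converse. Bessel potential spaces are the subject of Section~\ref{sec:H}, and Triebel-Lizorkin spaces that of Section~\ref{sec:F}.

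\subsection*{Notation and convention}
Throughout, $X\neq\{0\}$ is a complex Banach space, $\N=\{1,2,\ldots\}$, $\N_0=\N\cup\{0\}$ and $\frac1\N=\{\frac1n:n\in\N\}$. The notation $A\lesssim B$ stands for $A\le CB$, and $A\eqsim B$ for the two-sided estimate. The constant may depend on the fixed parameters, but it depends on the functions or on the integers $k,m,n$ only where a subscript says so. In an iterated space $V[Y]$ the norm of $Y$ is taken first.

\section{Preliminaries}\label{sec:prelim}

\subsection{Decompositions and Anisotropy}

Let $\R^d=\R^{d_1}\times\dots\times\R^{d_\ell}$ and $\vec a\in(0,\infty)^\ell$. Put $\nu_j=a_jd_j$, $\nu=\sum_j\nu_j$ and
\[
\delta_\lambda x=(\lambda^{a_1}x_1,\ldots,\lambda^{a_\ell}x_\ell),\qquad
|\xi|_{\vec a}=\Big(\sum_{j=1}^\ell|\xi_j|^{2/a_j}\Big)^{1/2},\qquad
\br{x}_k=1+|\delta_{2^k}x|,
\]
where $|\cdot|$ is the Euclidean norm. Then $\br{x+y}_k\le\br{x}_k\br{y}_k$, and $\br{x}_n\le\br{x}_k\le2^{(k-n)a_{\max}}\br{x}_n$ for $n\le k$.

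We fix $i\in\{1,\ldots,\ell\}$ and let $t=t(x)$ be the first coordinate of $x_i$. We write
\[
\chi=\one_{\{t\ge0\}}
\]
for the characteristic function of the half-space, and $\bar x$ for the orthogonal projection of $x$ onto $\{t=0\}$.

For $k\in\N_0$, a cube of generation $k$ in $\R^{d_j}$ is a set $2^{-\lfloor ka_j\rfloor}([0,1)^{d_j}+z)$ with $z\in\Z^{d_j}$. The products of such cubes, called boxes, form a partition $\D_k$ of $\R^d$, and $\D_{k+1}$ refines $\D_k$. Averaging over the cubes of generation $k$ in the variable $x_j$ is denoted by $\E_k^{(j)}$, and $\E_k=\prod_j\E_k^{(j)}$. We use the same notation for functions of only some of the variables $x_j$. Finally,
\[
h_k=2^{-\lfloor ka_i\rfloor},\qquad \Gamma_k=\{0\le t<h_k\},\qquad U_k=\one_{\Gamma_k}\E_k.
\]

\subsection{Weights}

For the Muckenhoupt classes see \cite[Chapter~9]{Gr}. Unless more is assumed, $\vec p\in(0,\infty)^\ell$ and $w_j\in A_\infty(\R^{d_j})$ for all $j$. We abbreviate
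\[
E=L_{\vec p}(\R^d,\vec w)=L_{p_\ell}(\R^{d_\ell},w_\ell)[\ldots[L_{p_1}(\R^{d_1},w_1)]\ldots]=E_>\big[L_{p_i}(\R^{d_i},w_i)[E_<]\big],
\]
where $E_<$ and $E_>$ collect the factors with $j<i$ and $j>i$. The corresponding Bochner space is $E(X)$. The $r$-th power of an iterated Lebesgue quasi-norm is subadditive if $r\le1$ and $r$ exceeds none of the exponents. If $p_j>1$ and $w_j\in A_{p_j}$, then $w_j'=w_j^{-1/(p_j-1)}$ belongs to $A_{p_j'}$.

A \emph{boundary cube} is a cube $Q=[0,h)\times Q'\subset\R^{d_i}$ of side length $h\le1$. For $\varepsilon\in(0,1]$ let $Q_\varepsilon=[0,\varepsilon h)\times Q'$. Given $w\in A_\infty(\R^{d_i})$, we define
\begin{equation}\label{eq:kappa}
\lk(w)=\sup\{\kappa: w(Q_\varepsilon)\lesssim\varepsilon^\kappa w(Q)\},\qquad
\uk(w)=\inf\{\kappa: w(Q_\varepsilon)\gtrsim\varepsilon^\kappa w(Q)\},
\end{equation}
where the estimates are to be uniform in $\varepsilon$ and in the boundary cube $Q$. The $A_\infty$ condition gives $0<\lk(w)\le\uk(w)<\infty$. For $w_\gamma=|t|^\gamma$ with $\gamma>-1$, both indices equal $1+\gamma$.

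\subsection{Maximal Functions}

Let $M_j$ be the Hardy--Littlewood maximal operator in $x_j$. Put $M_{j,r}u=(M_j|u|^r)^{1/r}$ and $\M_r=M_{1,r}\cdots M_{\ell,r}$.

We use the Fefferman--Stein inequality in the following form. If $1<p<\infty$, $w\in A_p(\R^{d_j})$ and $Y$ is an iterated Lebesgue space with exponents in $(1,\infty)$, then $M_j$ is bounded on $L_p(\R^{d_j},w)[Y]$. This follows from Muckenhoupt's theorem by applying Fubini's theorem and Rubio de Francia's extrapolation theorem \cite[Chapter~9]{Gr} once for each factor of $Y$. In particular, $M_{j,r}$ is bounded on $E[\ell_q]$ if $r<\min\{p_1,\ldots,p_j,q\}$ and $w_j\in A_{p_j/r}$. The case $q=\infty$ follows from the monotonicity of $M_j$.

Whenever $q\in(0,\infty]$ is given, we fix $0<r<\min\{1,q,p_1,\ldots,p_\ell\}$ such that $w_j\in A_{p_j/r}$ for all $j$. With $b=d/r$ we then set
\[
P_ku(x)=\sup_{y\in\R^d}\br{x-y}_k^{-b}\|u(y)\|_X.
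\]
Note that $P_ku(x)\le\br{x-y}_k^bP_ku(y)$. Peetre's inequality states that
\begin{equation}\label{eq:Peetre}
P_ku\lesssim\M_r\|u\|_X\qquad\text{if }u\in\Sw'(\R^d;X)\text{ and }\supp\hat u\subset\{|\xi|_{\vec a}\le2^{k+1}\}.
\end{equation}
For $k=0$ and $X=\C$ this is the classical estimate \cite[Sections~1.3.1 and 1.4.1]{Tr}, since $\M_1$ dominates the maximal operator of $\R^d$. The general case follows by dilating and by applying functionals in $X^*$.

\subsection{Function Spaces}

Fix $\varphi_0\in\Sw(\R^d)$ with $0\le\hat\varphi_0\le1$, $\hat\varphi_0=1$ on $\{|\xi|_{\vec a}\le1\}$ and $\hat\varphi_0=0$ on $\{|\xi|_{\vec a}\ge2\}$. Let $\hat\varphi_n=\hat\varphi_0\circ\delta_{2^{-n}}-\hat\varphi_0\circ\delta_{2^{1-n}}$ for $n\geq1$, and let $S_nf=\varphi_n*f$. For $s\in\R$ and $q\in(0,\infty]$, the Triebel-Lizorkin space $F^s_q=F^{s,\vec a}_{\vec p,q}(\R^d,\vec w;X)$ consists of those $f\in\Sw'(\R^d;X)$ for which
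\[
\|f\|_{F^s_q}=\big\|(2^{ns}\|S_nf\|_X)_{n\ge0}\big\|_{E[\ell_q]}<\infty.
\]
We have $F^s_q\hookrightarrow F^s_\infty\hookrightarrow\Sw'(\R^d;X)$. The second embedding follows from the bound $\|S_kf(x)\|_X\lesssim2^{k(ba_{\max}-s)}(1+|x|)^b\|f\|_{F^s_\infty}$, which is a consequence of \eqref{eq:Peetre}.

We call a sequence of operators $K_nf=\phi_n*f$, $n\in\N_0$, \emph{admissible} if $\phi_n\in\Sw(\R^d)$, $\supp\hat\phi_n\subset\supp\hat\varphi_n$ and $|\phi_n(x)|\lesssim_N2^{n\nu}\br{x}_n^{-N}$ for all $N$. The sequence $(S_n)$ is admissible. For every admissible sequence,
\begin{equation}\label{eq:adm}
\|K_nu\|_X\lesssim\M_1\|u\|_X,\qquad \|K_nS_kf\|_X\lesssim\one_{\{|n-k|\le1\}}P_kS_kf.
\end{equation}

Now let $\vec a\in(\frac1\N)^\ell$, $\vec p\in(1,\infty)^\ell$ and $w_j\in A_{p_j}$ for all $j$, so that $\Sw(\R^d;X)\hookrightarrow E(X)\hookrightarrow\Sw'(\R^d;X)$. Let $J_s$ be the Fourier multiplier with symbol $(1+|\xi|_{\vec a}^2)^{s/2}$. The Bessel potential space $H^s=H^{s,\vec a}_{\vec p}(\R^d,\vec w;X)$ is $J_{-s}E(X)$, with norm $\|J_sf\|_{E(X)}$. The following facts are standard. We include the proof to make clear that they hold for every $X$.

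\begin{lemma}\label{lem:H}
In this situation, $(2^{-ns}J_sS_n)_n$ is admissible and $F^s_1\hookrightarrow H^s\hookrightarrow F^s_\infty$ for all $s\in\R$. Moreover, $u=\sum_nS_nu$ in $E(X)$ for all $u\in E(X)$.
\end{lemma}

\begin{proof}
For $n\ge1$, the symbol of $2^{-ns}J_sS_n$ at the point $\delta_{2^n}\xi$ is $(4^{-n}+|\xi|_{\vec a}^2)^{s/2}\hat\varphi_1(\delta_2\xi)$. Since $|\xi|_{\vec a}^2$ is a polynomial, these functions form a bounded subset of $C_c^\infty(\R^d\setminus\{0\})$. This proves admissibility. Applying \eqref{eq:adm} for $s$ and for $-s$, we get $\|J_sS_kf\|_X\lesssim2^{ks}P_kS_kf$ and $2^{ns}\|S_nf\|_X\lesssim\M_1\|J_sf\|_X$, which give the two embeddings. The partial sums of $\sum_nS_nu$ are dominated by a multiple of $\M_1\|u\|_X$, and they converge to $u$ when $u$ lies in the dense subspace $\Sw(\R^d;X)$.
\end{proof}

For $f\in\Sw'(\R^d;X)$ we define
\[
\chi f=\sum_{k\ge0}\chi S_kf
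\]
whenever the series converges in $\Sw'(\R^d;X)$. If $f$ is locally integrable, then $\sum_kS_kf=f$ in $L_{1,\mathrm{loc}}$, so this is the usual product. We say that $\chi$ is a \emph{pointwise multiplier} on a space if $f\mapsto\chi f$ is defined and bounded on the whole space. Our necessity statements use boundedness only on $C_c^\infty(\R^d;X)$, so they do not depend on this convention.

\section{The Critical Exponents}\label{sec:crit}

Let $\fb$ be the cone of all sequences $g=(g_k)_{k\ge0}$ such that $g_k\ge0$ is $\D_k$-measurable and vanishes outside $\Gamma_k$, and
\[
\|g\|_\fb=\big\|\sup_kg_k\big\|_E<\infty.
\]

\begin{lemma}\label{lem:b}
For $q\in(0,\infty]$ and $g\in\fb$,
\begin{align}
\|g\|_\fb&\le\|g\|_{E[\ell_q]}\le\|(P_kg_k)_k\|_{E[\ell_q]}\lesssim\|g\|_\fb,\label{eq:b1}\\
\|g\|_\fb&\eqsim\Big\|\Big(\sum_k\int_{\R^{d_i}}\|g_k\|_{E_<}^{p_i}\,w_i\ud x_i\Big)^{1/p_i}\Big\|_{E_>}.\label{eq:b2}
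\end{align}
\end{lemma}

\begin{proof}
The layers $\Lambda_k=\{h_k/2\le t<h_k\}$ have bounded overlap. Let $x\in\R^d$ and $y\in Q\in\D_k$ with $Q\subset\Gamma_k$. Then $|Q\cap\Lambda_k|=|Q|/2$, and $Q$ lies in a product of cubes centered at $x$ whose volume is $\lesssim\br{x-y}_k^d|Q|$. Hence $P_kg_k\lesssim\M_r(\one_{\Lambda_k}g_k)$, and
\[
\|(P_kg_k)_k\|_{E[\ell_q]}\lesssim\|(\one_{\Lambda_k}g_k)_k\|_{E[\ell_q]}\eqsim\Big\|\sum_k\one_{\Lambda_k}g_k\Big\|_E\lesssim\|g\|_\fb.
\]
This proves \eqref{eq:b1} and shows that all four quantities are comparable. As $\one_{\Lambda_k}$ depends only on $x_i$, bounded overlap also gives $\|\sum_k\one_{\Lambda_k}g_k\|_{E_<}^{p_i}\eqsim\sum_k\one_{\Lambda_k}\|g_k\|_{E_<}^{p_i}$. After integration against $w_i$ the factors $\one_{\Lambda_k}$ may be dropped, because $w_i$ is doubling and $\|g_k\|_{E_<}$ is constant in $x_i$ on cubes of generation $k$. This proves \eqref{eq:b2}.
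\end{proof}

For $m\in\Z$ and $g\in\fb$ we define, with $g_k=0$ for $k<0$,
\[
(T_mg)_n=U_ng_{n-m}\quad(n\ge0),\qquad \tau_m=\sup\{\|T_mg\|_\fb:\|g\|_\fb\le1\}.
\]
Thus $T_m$ restricts to thinner slabs if $m>0$ and averages over larger boxes if $m<0$. Since $(T_mg)_n\lesssim_mP_{n-m}g_{n-m}$, we have $0<\tau_m<\infty$. If $mm'\ge0$, then $T_mT_{m'}=T_{m+m'}$ and hence $\tau_{m+m'}\le\tau_m\tau_{m'}$. By Fekete's lemma we may define
\begin{equation}\label{eq:spm}
s_+=\lim_{m\to\infty}\frac{-\log_2\tau_m}{m}=\sup_{m\ge1}\frac{-\log_2\tau_m}{m},\qquad
s_-=\lim_{m\to\infty}\frac{\log_2\tau_{-m}}{m}=\inf_{m\ge1}\frac{\log_2\tau_{-m}}{m}.
\end{equation}
Neither $q$ nor $X$ enters this definition.

The next proposition is the main estimate of the paper. We write $[K_n,\chi]u=K_n(\chi u)-\chi K_nu$.

\begin{proposition}\label{prop:comm}
Let $s_-<s<s_+$, $q\in(0,\infty]$, and let $(K_n)$ be admissible. For every $f\in F^s_\infty$ the product $\chi f$ exists, and
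\[
\big\|\big(2^{ns}\|[K_n,\chi]f\|_X\big)_n\big\|_{E[\ell_q]}\lesssim\|f\|_{F^s_\infty}.
\]
\end{proposition}

\begin{proof}
Write $f_k=S_kf$. We first show that, uniformly in $I\subset\N_0$,
\begin{equation}\label{eq:commI}
\Big\|\Big(2^{ns}\sum_{k\in I}\|[K_n,\chi]f_k\|_X\Big)_n\Big\|_{E[\ell_q]}\lesssim\Big\|\sup_{k\in I}2^{ks}\|f_k\|_X\Big\|_E.
\end{equation}
Put $g_k=0$ for $k\notin I$, and
\[
g_k=2^{ks}\sum_{Q\in\D_k,\,Q\subset\Gamma_k}\one_Q\sup_QP_kf_k,\qquad k\in I.
\]
Then $g_k\lesssim2^{ks}P_kf_k$. By \eqref{eq:Peetre}, $\|g\|_\fb$ is therefore controlled by the right-hand side of \eqref{eq:commI}. Since $\bar y\in\Gamma_k$ for all $y$, we also have
\begin{equation}\label{eq:fk}
\|f_k(y)\|_X\le2^{-ks}(1+2^{ka_i}|t(y)|)^b\,g_k(\bar y),\qquad y\in\R^d,\ k\in I.
\end{equation}
We claim that
\begin{equation}\label{eq:pointwise}
\|[K_n,\chi]f_k(x)\|_X\lesssim2^{-ks}P_n(U_ng_k)(x),\qquad x\in\R^d,\ n\ge0,\ k\in I.
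\end{equation}
As $|\cdot|_{\vec a}$ is a quasi-norm, there are $n_0\in\N$ and $c>0$ such that
\begin{equation}\label{eq:gap}
\supp\hat\varphi_k-\supp\hat\varphi_n\subset\{|\xi|_{\vec a}\ge c2^k\},\qquad k>n+n_0.
\end{equation}

\emph{The case $k\le n+n_0$.} In the integral
\[
[K_n,\chi]f_k(x)=\int\phi_n(x-y)(\chi(y)-\chi(x))f_k(y)\ud y
\]
only those $y$ contribute for which $\chi(y)\ne\chi(x)$. For them, $|t(x)|$ and $|t(y)|$ are at most $|t(x-y)|$. Consequently $\br{x-\bar y}_n\le\br{x-y}_n$ and $1+2^{ka_i}|t(y)|\lesssim\br{x-y}_n$. Moreover $g_k(\bar y)\lesssim U_ng_k(\bar y)$: the two sides are equal if $k\le n$, and otherwise the boxes of $\D_k$ and $\D_n$ have comparable volumes. So \eqref{eq:fk} gives
\[
\|f_k(y)\|_X\lesssim2^{-ks}\br{x-y}_n^{2b}P_n(U_ng_k)(x).
\]
Integration against $|\phi_n(x-y)|$ yields \eqref{eq:pointwise}.

\emph{The case $k>n+n_0$.} By \eqref{eq:gap}, the Schwartz function $v(y)=\phi_n(x-y)f_k(y)$ has its spectrum in $\{|\xi|_{\vec a}\ge c2^k\}$. In particular $\int v=0$. Choose $\eta\in\Sw(\R)$ with $\int\eta=1$ and $\supp\hat\eta\subset(-c^{a_i},c^{a_i})$. The bounded function $y\mapsto(\eta*\one_{[0,\infty)})(2^{ka_i}t(y))$ has compact spectrum in $\{|\xi|_{\vec a}<c2^k\}$, so its integral against $v$ vanishes too. Hence
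\[
[K_n,\chi]f_k(x)=\int\omega(2^{ka_i}t(y))\,v(y)\ud y,\qquad\omega=\one_{[0,\infty)}-\eta*\one_{[0,\infty)}.
\]
The function $\omega$ is bounded and rapidly decreasing. Let $N=b+d+1$. From \eqref{eq:fk} and the inequality $\br{x-\bar y}_n\le\br{x-y}_n(1+2^{ka_i}|t(y)|)$ we obtain
\begin{align*}
2^{ks}\|[K_n,\chi]f_k(x)\|_X
&\lesssim2^{n\nu}\int\br{x-\bar y}_n^{-N}(1+2^{ka_i}|t(y)|)^{-2}g_k(\bar y)\ud y\\
&\eqsim2^{n\nu}\int\br{x-y}_n^{-N}g_k(y)\ud y\\
&\eqsim2^{n\nu}\int\br{x-y}_n^{-N}U_ng_k(y)\ud y\lesssim P_n(U_ng_k)(x).
\end{align*}
In the second step, integration in $t$ produces a factor comparable to $h_k$ on both sides. In the third, we used that $\br{x-\cdot}_n$ is constant up to a fixed factor on each box of $\D_n$, and that $\E_ng_k=U_ng_k$. This proves \eqref{eq:pointwise}.

Now sum \eqref{eq:pointwise} over $k=n-m$. By \eqref{eq:b1}, the $r$-th power of the left-hand side of \eqref{eq:commI} is at most a constant times
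\[
\sum_{m\in\Z}2^{msr}\big\|(P_n(T_mg)_n)_n\big\|_{E[\ell_q]}^r\lesssim\sum_{m\in\Z}(2^{ms}\tau_m)^r\,\|g\|_\fb^r.
\]
The series converges because $s_-<s<s_+$, and \eqref{eq:commI} follows.

Finally, pick $\sigma\in(s_-,s)$. Apply \eqref{eq:commI} with $\sigma$ in place of $s$, $K_n=S_n$ and $I=\{k\}$. Together with \eqref{eq:adm} this gives
\[
\|\chi f_k\|_{F^\sigma_\infty}\lesssim2^{k\sigma}\|f_k\|_{E(X)}\le2^{-k(s-\sigma)}\|f\|_{F^s_\infty}.
\]
Thus $\sum_k\chi f_k$ converges in $\Sw'(\R^d;X)$, and $[K_n,\chi]f=\sum_k[K_n,\chi]f_k$ pointwise. It remains to use \eqref{eq:commI} with $I=\N_0$.
\end{proof}

The converse holds even if a loss in $q$ is allowed. Its proof uses test functions whose negative part lies entirely in $\{t<0\}$, so that multiplication by $\chi$ removes all cancellation.

\begin{proposition}\label{prop:nec}
Let $s\in\R$ and $q\in(0,\infty]$. If $\|\chi f\|_{F^s_\infty}\lesssim\|f\|_{F^s_q}$ for all $f\in C_c^\infty(\R^d;X)$, then $s_-<s<s_+$.
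\end{proposition}

\begin{proof}
Restricting to a one-dimensional subspace, we may assume that $X=\C$. Let $N=b+d+1$ and choose $L\in\N$ with $La_{\min}\ge Na_{\max}+|s|+1$. Take a real $\psi\in C_c^\infty(\R^d)$ such that $\psi\ge0$ on $\{t\ge0\}$, $\psi\ge1$ on $[0,1]^d$, and all moments of order less than $L$ vanish. Such a function is obtained by correcting the moments of a nonnegative bump with a function supported in $\{t<0\}$. For $Q\in\D_n$ with $Q\subset\Gamma_n$, let $\psi_Q=\psi\circ A_Q$, where $A_Q$ is the affine map with positive diagonal linear part that takes $Q$ onto $[0,1)^d$. This map preserves the half-space, so
\begin{equation}\label{eq:pos}
\chi\psi_Q\ge\one_Q.
\end{equation}

Let $\tilde\varphi_k(x)=(\varphi_{k-1}+\varphi_k+\varphi_{k+1})(-x)$, with $\varphi_{-1}=0$. For $\zeta_k\in\{\varphi_k,\tilde\varphi_k\}$, $x\in\R^d$ and $z\in Q$ we have
\begin{equation}\label{eq:ao}
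|\zeta_k*\psi_Q(x)|\lesssim2^{-La_{\min}|n-k|}\br{x-z}_{\min\{n,k\}}^{-N}\le2^{-(|s|+1)|n-k|}\br{x-z}_{\max\{n,k\}}^{-N}.
\end{equation}
Indeed, if $k\ge n+2$, all moments of $\zeta_k$ vanish. Subtracting the Taylor polynomial of degree $L-1$ of $\psi_Q$ at $x$ bounds the convolution by a multiple of $\br{x-z}_n^{-N}\int|\zeta_k(y)||\delta_{2^n}y|^L\br{y}_n^N\ud y$. If $k\le n+1$, we use the moments of $\psi_Q$ and expand $\zeta_k$ at $x-z$. This gives the bound $2^{k\nu}|Q|\br{x-z}_k^{-N}\sup_{y\in\supp\psi_Q}|\delta_{2^k}(y-z)|^L$. In both cases the first inequality in \eqref{eq:ao} follows. The second holds by the choice of $L$.

Let $g\in\fb$ involve only finitely many boxes in total, and put
\[
f=\sum_n2^{-ns}\sum_{Q\in\D_n,\,Q\subset\Gamma_n}g_n|_Q\,\psi_Q,\qquad u=\chi f.
\]
Summing \eqref{eq:ao} over $Q$ gives $2^{ks}|S_kf|\lesssim\sum_n2^{-|n-k|}P_ng_n$. By \eqref{eq:b1} and the hypothesis,
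\[
\|u\|_{F^s_\infty}\lesssim\|f\|_{F^s_q}\lesssim\|g\|_\fb.
\]
Define $\mathcal R=\sum_{m\in\Z}2^{ms}T_m$. By \eqref{eq:pos} we have $u\ge\sum_k2^{-ks}g_k$. For $x\in Q\in\D_n$ with $Q\subset\Gamma_n$, it follows from \eqref{eq:pos} and \eqref{eq:ao} that
\begin{align*}
(\mathcal Rg)_n(x)&\le\frac{2^{ns}}{|Q|}\int_Qu\le\frac{2^{ns}}{|Q|}\int u\psi_Q=\frac{2^{ns}}{|Q|}\sum_k\int S_ku\,(\tilde\varphi_k*\psi_Q)\\
&\lesssim\sum_k2^{-|n-k|}2^{ks}P_kS_ku(x)\lesssim\sup_k2^{ks}P_kS_ku(x).
\end{align*}
By \eqref{eq:Peetre} we conclude that $\|\mathcal Rg\|_\fb\le C\|g\|_\fb$. Monotone convergence extends this to all $g\in\fb$.

Each $m\in\Z$ can be written in $|m|+1$ ways as $m'+m''$ with $m'm''\ge0$. Since all terms are nonnegative,
\[
(|m|+1)2^{ms}T_mg\le\mathcal R^2g,\qquad\text{so that}\qquad2^{ms}\tau_m\le\frac{C^2}{|m|+1}.
\]
Thus $2^{ms}\tau_m<1$ for large $|m|$. The supremum and the infimum in \eqref{eq:spm} now give $s_-<s<s_+$.
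\end{proof}

\begin{proposition}\label{prop:values}
We have $s_+=a_i\lk(w_i)/p_i$. If $\vec p\in(1,\infty)^\ell$ and $w_j\in A_{p_j}$ for all $j$, then $s_-=-a_i\lk(w_i')/p_i'$.
\end{proposition}

\begin{proof}
For $m\ge0$, formula \eqref{eq:b2} shows that
\[
\tau_m^{p_i}\eqsim\sup_{k\geq0}\sup_Q\frac{w_i(Q\cap\{t<h_{k+m}\})}{w_i(Q)},
\]
where $Q$ runs through the boundary cubes of generation $k$. The upper bound is obtained term by term, and the lower bound by testing on a single box. Now $h_{k+m}/h_k\eqsim2^{-ma_i}$. Moreover, every boundary cube is covered by boundedly many boundary cubes of one generation and of comparable size, and by doubling these have comparable weight. Comparison with \eqref{eq:kappa} gives the formula for $s_+$.

Under the additional assumptions, consider the positive operators $\tilde T_mu=(U_nU_{n-m}u_{n-m})_n$ on $E[\ell_2]$, where entries with $n<m$ are zero. They agree with $T_m$ on $\fb$. Since $|U_ku_k|\lesssim\M_1u_k$, it follows from \eqref{eq:b1} that $\|\tilde T_m\|\eqsim\tau_m$. With respect to the unweighted pairing, the dual of $E[\ell_2]$ is $L_{\vec p'}(\R^d,\vec w')[\ell_2]$. Each $U_k$ is symmetric, so the adjoint of $\tilde T_{-m}$ is $\tilde T_m$. Hence $\tau_{-m}(\vec p,\vec w)\eqsim\tau_m(\vec p',\vec w')$, and $s_-(\vec p,\vec w)=-s_+(\vec p',\vec w')$.
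\end{proof}

\section{Pointwise Multiplication on Bessel Potential Spaces}\label{sec:H}

The proof of \cite[Theorem~3.1]{L21} reduces the problem to \cite{MV} by means of an intersection representation of $H^s$. Both that representation and the result of \cite{MV} are derived from Mikhlin's theorem, and hence from the UMD property. We avoid them by commuting $\chi$ with $J_s$ directly.

\begin{theorem}\label{thm:H}
Let $X\ne\{0\}$ be any Banach space, $\vec a\in(\frac1\N)^\ell$, $\vec p\in(1,\infty)^\ell$, $\vec w\in\prod_{j=1}^\ell A_{p_j}(\R^{d_j})$ and $s\in\R$. Then $\chi$ is a pointwise multiplier on $H^{s,\vec a}_{\vec p}(\R^d,\vec w;X)$ if and only if
\begin{equation}\label{eq:rangeH}
-a_i\frac{\lk(w_i')}{p_i'}<s<a_i\frac{\lk(w_i)}{p_i}.
\end{equation}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:values}, condition \eqref{eq:rangeH} says that $s_-<s<s_+$. Assume this, and let $f\in H^s\subset F^s_\infty$. By Lemma~\ref{lem:H} we may apply Proposition~\ref{prop:comm} with $K_n=2^{-ns}J_sS_n$ and $q=1$. It shows that $\chi f$ exists and that
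\[
S_nJ_s(\chi f)=\chi S_nJ_sf+e_n,\qquad\Big\|\sum_n\|e_n\|_X\Big\|_E\lesssim\|f\|_{F^s_\infty}\lesssim\|f\|_{H^s}.
\]
We sum over $n$. The left-hand sides add up to $J_s(\chi f)$ in $\Sw'(\R^d;X)$. By Lemma~\ref{lem:H} and dominated convergence, the right-hand sides add up to $\chi J_sf+\sum_ne_n$ in $E(X)$. Therefore $\|\chi f\|_{H^s}\lesssim\|f\|_{H^s}$.

Conversely, if $\chi$ is a pointwise multiplier on $H^s$, then $\|\chi f\|_{F^s_\infty}\lesssim\|f\|_{F^s_1}$ by Lemma~\ref{lem:H}, and Proposition~\ref{prop:nec} applies.
\end{proof}

\begin{remark}
For $w_i=w_\gamma$ with $-1<\gamma<p_i-1$ we have $\lk(w_i')=1-\frac{\gamma}{p_i-1}$, and \eqref{eq:rangeH} becomes
\[
a_i\Big(\frac{1+\gamma}{p_i}-1\Big)<s<a_i\frac{1+\gamma}{p_i}.
\]
So the ranges in \cite[Theorem~1.1]{MV} and \cite[Theorem~3.1]{L21} are exact, and they are valid for all Banach spaces, such as $L_1$, $C[0,1]$ and $\mathcal L(\ell_2)$.
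\end{remark}

\begin{remark}
We do not assume that $d_i=1$. Taking $\ell=1$ and $a_1=1$, we find for every $w\in A_p(\R^d)$ that $\chi$ is a pointwise multiplier on $H^s_p(\R^d,w;X)$ if and only if $-\lk(w')/p'<s<\lk(w)/p$. In particular, for $0<s<1$ the Hardy-type embedding in \cite[Theorem~1.4]{L17} holds if and only if $sp<\lk(w)$.
\end{remark}

\section{Pointwise Multiplication on Triebel-Lizorkin Spaces}\label{sec:F}

For $j\ne i$ let $\rho_j=\min\big(\{1\}\cup\{p_k:k\le j,\ k\ne i\}\big)$, and put
\begin{equation}\label{eq:theta}
\theta(\vec p)=\sum_{j<i}a_jd_j\Big(\frac1{\rho_j}-1\Big)+\max\bigg\{\sum_{j>i}a_jd_j\Big(\frac1{\rho_j}-1\Big),\ \sum_{j>i}a_jd_j\Big(\frac1{p_i}-1\Big)\bigg\}.
\end{equation}
Note that $\theta(\vec p)=0$ if all $p_j\ge1$.

\begin{theorem}\label{thm:F}
Let $X\ne\{0\}$ be any Banach space, $\vec a,\vec p\in(0,\infty)^\ell$, $q\in(0,\infty]$, $\vec w\in\prod_{j=1}^\ell A_\infty(\R^{d_j})$ and $s\in\R$. Then $\chi$ is a pointwise multiplier on $F^{s,\vec a}_{\vec p,q}(\R^d,\vec w;X)$ if and only if
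\[
s_-<s<a_i\frac{\lk(w_i)}{p_i}.
\]
The number $s_-$, defined in \eqref{eq:spm}, is independent of $q$ and $X$. With $\sigma_0=a_i\big(\frac{\uk(w_i)}{p_i}-1\big)$, it has the following properties.
\begin{enumerate}
\item[(i)] If $\vec p\in(1,\infty)^\ell$ and $w_j\in A_{p_j}$ for all $j$, then $s_-=-a_i\lk(w_i')/p_i'$.
\item[(ii)] Let $d_i=1$. If $0<r_j<\min\{p_1,\ldots,p_j\}$ and $w_j\in A_{p_j/r_j}$ for all $j\ne i$, then
\[
\sigma_0\le s_-\le\sigma_0+\sum_{j\ne i}a_jd_j\Big(\frac1{r_j}-1\Big)_+.
\]
\item[(iii)] Let $d_i=1$. If $w_j=1$ for all $j\ne i$, then $s_-=\sigma_0+\theta(\vec p)$.
\end{enumerate}
\end{theorem}

\begin{remark}
For $d_i=1$ and $w_i=w_\gamma$, the lower bound on $s$ in \cite[Theorem~4.1]{L21} is
\[
a_i\Big(\max\Big\{\frac1q,\frac1{p_1},\ldots,\frac1{p_i},\frac{1+\gamma}{p_i}\Big\}-1\Big)_++\sum_{j\ne i}a_jd_j\Big(\frac1{r_j}-1\Big)_+,
\]
with the additional constraint $r_j<q$. Part (ii) removes this constraint and replaces the first term by $a_i(\frac{1+\gamma}{p_i}-1)$.
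\end{remark}

For power weights, part (iii) and part (ii) with $r_j=1$ give the following explicit statement.

\begin{corollary}\label{cor:power}
Let $q\in(0,\infty]$, $d_i=1$ and $w_i=w_\gamma$ with $\gamma>-1$. Assume either that $\vec p\in(0,\infty)^\ell$ and $w_j=1$ for $j\ne i$, or that $\vec p\in(1,\infty)^\ell$ and $w_j\in A_{p_j}$ for $j\ne i$. Then $\chi$ is a pointwise multiplier on $F^{s,\vec a}_{\vec p,q}(\R^d,\vec w;X)$ if and only if
\[
a_i\Big(\frac{1+\gamma}{p_i}-1\Big)+\theta(\vec p)<s<a_i\frac{1+\gamma}{p_i}.
\]
\end{corollary}

\begin{remark}
For the isotropic space $F^s_{p,q}(\R^d,w_\gamma;X)$ the exact range is thus
\[
\frac{1+\gamma}{p}-1+(d-1)\Big(\frac1p-1\Big)_+<s<\frac{1+\gamma}{p},
\]
which for $\gamma=0$ is the classical one. For mixed norms, the upper bound in (ii) need not be optimal. Take $\ell=3$, $i=1$, $a_j=d_j=1$, no weights, and $\vec p=(\frac45,1,\frac23)$. The exact range is $\frac34<s<\frac54$ for every $q$, whereas (ii) only gives $1<s<\frac54$. In this example \cite[Theorem~4.1]{L21} gives $1<s<\frac54$ for $q\ge\frac45$, and an empty range for $q\le\frac23$.
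\end{remark}

To prove (ii) and (iii) we study averages in the tangential variables $x'=(x_j)_{j\ne i}$. Let
\[
Z=E_>[\ell_{p_i}(\N_0)[E_<]].
\]
For $m\in\N$, call a sequence $u=(u_n)_{n\ge0}$ of nonnegative functions of $x'$ \emph{$m$-adapted} if each $u_n$ is $\D_{n+m}$-measurable. Write $\mathcal Au=(\E_nu_n)_n$, and let $C_m(Z)$ be the least constant such that $\|\mathcal Au\|_Z\le C_m(Z)\|u\|_Z$ for all $m$-adapted $u$.

A cube of generation $n$ in $\R^{d_j}$ consists of $N_j=N_j(n,m)\eqsim2^{m\nu_j}$ cubes of generation $n+m$. Using $\ell_{r_j}\hookrightarrow\ell_1$ if $r_j<1$, and Jensen's inequality otherwise, we see that
\[
\E_n^{(j)}u_n\lesssim N_j^{(1/r_j-1)_+}M_{j,r_j}u_n.
\]
The sequence on the left is again $m$-adapted. For $r_j$ as in (ii), the operator $M_{j,r_j}$ is bounded on $Z$. Treating one variable after the other, we get
\begin{equation}\label{eq:crude}
C_m(Z)\lesssim2^{m\sum_{j\ne i}\nu_j(1/r_j-1)_+}.
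\end{equation}
The next two lemmas sharpen this bound in the absence of tangential weights. The first concerns a single generation.

\begin{lemma}\label{lem:single}
Let $J=\{1,\ldots,j_1\}\setminus\{i\}$ for some $0\le j_1\le\ell$, and let $\|\cdot\|_J$ be the unweighted mixed norm with exponents $(p_j)_{j\in J}$. For $n\in\N_0$, $m\in\N$ and every $\D_{n+m}$-measurable function $v\ge0$ of $(x_j)_{j\in J}$,
\[
\|\E_nv\|_J\le\prod_{j\in J}N_j^{1/\rho_j-1}\,\|v\|_J.
\]
Equality holds for some $v\ne0$ with bounded support.
\end{lemma}

\begin{proof}
The function $\E_n^{(j)}v$ is the mean of $N_j$ functions obtained from $v$ by cyclically permuting the cubes of generation $n+m$ inside each cube of generation $n$ in $\R^{d_j}$. For fixed outer variables, these functions have the same mixed norm as $v$ in the variables $x_k$ with $k\le j$, $k\ne i$. The $\rho_j$-th power of that norm is subadditive. Hence $\|\E_n^{(j)}v\|_J\le N_j^{1/\rho_j-1}\|v\|_J$, and the inequality follows.

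We build an extremal function by adding the variables in increasing order, starting from the constant $1$. Let $v$ be extremal in the variables that precede $x_j$. Let $Q\subset\R^{d_j}$ be a cube of generation $n$, with subcubes $Q_1,\ldots,Q_{N_j}$ of generation $n+m$. If $\rho_j=1$, take $v\otimes\one_Q$. If $\rho_j=p_j$, take $v\otimes\one_{Q_1}$. Otherwise $\rho_j=p_k$ for some $k\in J$ with $k<j$. In that case take $\sum_\mu v_\mu\otimes\one_{Q_\mu}$, where the $v_\mu$ are integer translates of $v$ in $x_k$, so far apart that the supports of the $\E_nv_\mu$ have disjoint projections to $\R^{d_k}$. This function has norm $|Q|^{1/p_j}\|v\|$, and its average $N_j^{-1}\sum_\mu\E_nv_\mu\otimes\one_Q$ has norm $N_j^{1/p_k-1}|Q|^{1/p_j}\|\E_nv\|$. In each case the quotient of the two norms is multiplied by $N_j^{1/\rho_j-1}$.
\end{proof}

The proof of the second lemma adapts three tools from martingale theory: Garsia's summation by parts, the Davis decomposition, and the atomic decomposition by stopping times. See \cite{Ga,We} for these.

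\begin{lemma}\label{lem:multi}
If $w_j=1$ for all $j\ne i$, then $\limsup_{m\to\infty}\frac1m\log_2C_m(Z)\le\theta(\vec p)$.
\end{lemma}

\begin{proof}
Call an index $j>i$ a \emph{drop} if $p_j<\min\{1,p_1,\ldots,p_{j-1}\}$. We use induction on the number of drops. If there are none, then $\min\{1,p_1,\ldots,p_j\}$ either equals $p_i$ for all $j>i$, or equals $\rho_j$ for all $j>i$. The assertion then follows from \eqref{eq:crude} by letting $r_j\uparrow\min\{p_1,\ldots,p_j\}$.

Otherwise let $j_0$ be the last drop and let $\tilde p=\min\{1,p_1,\ldots,p_{j_0-1}\}$. Then $p_{j_0}<\tilde p$, and $p_j\ge p_{j_0}=\rho_j$ for $j\ge j_0$. Write $Z=V[Y]$, where $V$ is the mixed-norm space in $z=(x_{j_0},\ldots,x_\ell)$ and $Y$ comprises the other factors, including $\ell_{p_i}$. Fix $0<\alpha<p_{j_0}$, and note that $\|\cdot\|_Y^\alpha$ is subadditive. We shall prove that
\begin{equation}\label{eq:two}
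C_m(Z)\lesssim C_m(L_\alpha[Y])\lesssim m^{1/\alpha}\big(C_m(L_{\tilde p}[Y])+2^{m\beta}\big),
\end{equation}
where
\[
\beta=\sum_{j<j_0,\,j\ne i}\nu_j\Big(\frac1{\rho_j}-1\Big)+\sum_{j\ge j_0}\nu_j\Big(\frac1\alpha-1\Big).
\]
This will complete the induction. Indeed, $L_{\tilde p}[Y]$ is the space $Z$ for the exponents $(p_1,\ldots,p_{j_0-1},\tilde p,\ldots,\tilde p)$, which have one drop fewer and whose value of $\theta$ is at most $\theta(\vec p)$. Moreover, as $\alpha\uparrow p_{j_0}$, the number $\beta$ tends to $\sum_{j\ne i}\nu_j(1/\rho_j-1)\le\theta(\vec p)$.

By monotone convergence it suffices to consider $m$-adapted sequences $u$ with finitely many nonzero terms, each of bounded support.

\emph{The first inequality in \eqref{eq:two}.} The functions $\Psi_n(z)=\|(\E_ku_k)_{k\le n}\|_Y^\alpha$ are $\D_n$-measurable and increase with $n$. With $\Psi_{-1}=0$, they satisfy
\[
\Psi_\infty-\Psi_{k-1}\le\|(\E_nu_n)_{n\ge k}\|_Y^\alpha.
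\]
Let $v\ge0$ have norm at most one in the mixed-norm space with exponents $(p_j/\alpha)'\in(1,\infty)$, $j\ge j_0$. Put $v_n=\max_{k\le n}\E_kv$ and $v_{-1}=0$. Then
\begin{align*}
\int\Psi_\infty v&\le\sum_n\int(\Psi_n-\Psi_{n-1})v_n=\sum_k\int(\Psi_\infty-\Psi_{k-1})(v_k-v_{k-1})\\
&\le C_m(L_\alpha[Y])^\alpha\sum_k\int\|u\|_Y^\alpha(v_k-v_{k-1}).
\end{align*}
In the last step we used that multiplication by the $\D_k$-measurable function $(v_k-v_{k-1})^{1/\alpha}$ commutes with $\E_n$ for $n\ge k$. The last sum telescopes, and $\sup_kv_k\lesssim M_{j_0}\cdots M_\ell v$. By H\"older's inequality and the maximal inequality, the sum is therefore $\lesssim\|u\|_Z^\alpha$. The supremum of $\int\Psi_\infty v$ over all such $v$ is $\|\mathcal Au\|_Z^\alpha$, so the first inequality follows.

\emph{The second inequality in \eqref{eq:two}.} At the cost of the factor $m^{1/\alpha}$, we may assume that $u_n=0$ outside one residue class modulo $m$. Put $\Phi_n(z)=\|(u_k)_{k\le n}\|_Y$, with $\Phi_n=0$ for $n<0$. For $n$ in the residue class, $\Phi_n$ is $\D_{n+m}$-measurable and $\Phi_{n-1}=\Phi_{n-m}$ is $\D_n$-measurable. Hence $u=u^*+\sum_{k\in\Z}u^{(k)}$ with the $m$-adapted sequences
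\[
u^*_n=\one_{\{\Phi_n>2\Phi_{n-1}\}}u_n,\qquad u_n^{(k)}=\one_{\{2^{k-1}<\Phi_{n-1}\le2^k\}}(u_n-u_n^*).
\]
Along the indices for which $u_n^*(\cdot,z)\ne0$, the numbers $\Phi_n(z)$ grow geometrically. Regarding $u_n^*$ as a sequence with one nonzero term, we thus have $\sum_n\|u_n^*\|_Y^\alpha\lesssim\Phi_\infty^\alpha$. The factor $\ell_{p_i}$ has no effect on such sequences. So Lemma~\ref{lem:single}, with $p_j$ replaced by $\alpha$ for $j\ge j_0$, gives
\[
\int\|\mathcal Au^*\|_Y^\alpha\le\sum_n\int\|\E_nu_n^*\|_Y^\alpha\lesssim2^{m\beta\alpha}\int\Phi_\infty^\alpha.
\]
Next let $\Omega_k=\{\Phi_\infty>2^{k-1}\}$. If $n$ is the last index with $u_n^{(k)}(\cdot,z)\ne0$, then $\|u^{(k)}\|_Y\le\Phi_n\le2^{k+1}$ at $z$. Both $u^{(k)}$ and $\mathcal Au^{(k)}$ vanish for $z\notin\Omega_k$, because $\{2^{k-1}<\Phi_{n-1}\le2^k\}$ is a $\D_n$-measurable subset of $\Omega_k$. By H\"older's inequality,
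\[
\int\|\mathcal Au^{(k)}\|_Y^\alpha\le|\Omega_k|^{1-\alpha/\tilde p}\|\mathcal Au^{(k)}\|_{L_{\tilde p}[Y]}^\alpha\le C_m(L_{\tilde p}[Y])^\alpha\,2^{(k+1)\alpha}|\Omega_k|.
\]
Since $\sum_k2^{k\alpha}|\Omega_k|\eqsim\int\Phi_\infty^\alpha=\|u\|_{L_\alpha[Y]}^\alpha$, adding these estimates proves the second inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:F}]
Let $s_-<s<s_+$ and $f\in F^s_q$. As $S_n(\chi f)=\chi S_nf+[S_n,\chi]f$, Proposition~\ref{prop:comm} gives
\[
\|\chi f\|_{F^s_q}\lesssim\|f\|_{F^s_q}+\|f\|_{F^s_\infty}\lesssim\|f\|_{F^s_q}.
\]
The converse follows from Proposition~\ref{prop:nec}. The value of $s_+$ and part (i) are contained in Proposition~\ref{prop:values}.

From now on let $d_i=1$ and $W_k=w_i([0,h_k))$. Every $g\in\fb$ has the form $g_k=W_k^{-1/p_i}\one_{[0,h_k)}(t)G_k(x')$, and $\|g\|_\fb\eqsim\|G\|_Z$ by \eqref{eq:b2}. In these terms $T_{-m}$ is the map
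\[
G\mapsto(\lambda_{n,m}\E_nG_{n+m})_n,\qquad\lambda_{n,m}=\frac{h_{n+m}}{h_n}\Big(\frac{W_n}{W_{n+m}}\Big)^{1/p_i}.
\]
By \eqref{eq:kappa} and doubling, $\frac1m\log_2\sup_n\lambda_{n,m}\to\sigma_0$ as $m\to\infty$. For each $m\in\N$ the set
\[
I_m=\{n:\lambda_{n,m}\ge2^{m\sigma_0-1}\}
\]
is infinite. Otherwise the identity $\lambda_{n,Lm}=\prod_{\mu=0}^{L-1}\lambda_{n+\mu m,m}$ would give $\sup_n\lambda_{n,Lm}\lesssim_m2^{L(m\sigma_0-1)}$ for all $L$, contradicting the value of the limit. Setting $u_n=G_{n+m}$, we obtain
\begin{equation}\label{eq:reduce}
2^{m\sigma_0}\frac{\|\mathcal Au\|_Z}{\|u\|_Z}\lesssim\tau_{-m}\lesssim C_m(Z)\sup_n\lambda_{n,m}
\end{equation}
for every nonzero $m$-adapted $u\in Z$ with $u_n=0$ for $n\notin I_m$.

The upper bounds in (ii) and (iii) now follow from \eqref{eq:crude} and Lemma~\ref{lem:multi}. For the lower bound in (ii), take a single $n\in I_m$ and let $u_n$ be the characteristic function of a box of generation $n$. Then $\mathcal Au=u$.

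It remains to prove the lower bound in (iii). A single $n\in I_m$ and an extremal function from Lemma~\ref{lem:single} give
\[
s_-\ge\sigma_0+\sum_{j\ne i}\nu_j\Big(\frac1{\rho_j}-1\Big).
\]
This accounts for the first entry of the maximum in \eqref{eq:theta}, and it settles the case $i=\ell$.

For the second entry we let $i<\ell$ and use many generations at once. Put $K=\lceil2^{m\sum_{j>i}\nu_j}\rceil$, and choose $I\subset I_m$ with $K$ elements at mutual distance at least $m$. Let $Q_0$ be the unit cube in the variables $(x_j)_{j>i}$. For $n\in I$, select one box of generation $n+m$ from each box of generation $n$ in $Q_0$, and let $B_n$ be the union of the selected boxes. Then
\[
\E_n\one_{B_n}=|B_n|\one_{Q_0},\qquad|B_n|\eqsim K^{-1}.
\]
Because of the spacing of $I$, the sets $B_n$ are independent in $Q_0$. Therefore
\[
\int_{Q_0}\exp\Big(\sum_{n\in I}\one_{B_n}\Big)=\prod_{n\in I}\big(1+(e-1)|B_n|\big)\lesssim1.
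\]
Let $v_n$ be extremal in Lemma~\ref{lem:single} for $J=\{1,\ldots,i-1\}$, normalized by $\|v_n\|_{E_<}=1$. Put $u_n=v_n\otimes\one_{B_n}$ for $n\in I$, and $u_n=0$ otherwise. For functions supported in $Q_0$, the norm of $E_>$ is dominated by the Lebesgue norm with exponent $\max_jp_j$. Hence
\[
\|u\|_Z=\Big\|\Big(\sum_{n\in I}\one_{B_n}\Big)^{1/p_i}\Big\|_{E_>}\lesssim1,\qquad
\|\mathcal Au\|_Z\eqsim K^{1/p_i-1}\,2^{m\sum_{j<i}\nu_j(1/\rho_j-1)}.
\]
Inserting this into \eqref{eq:reduce} and letting $m\to\infty$, we find
\[
s_-\ge\sigma_0+\sum_{j<i}\nu_j\Big(\frac1{\rho_j}-1\Big)+\sum_{j>i}\nu_j\Big(\frac1{p_i}-1\Big).
\]
Together, the two lower bounds give $s_-\ge\sigma_0+\theta(\vec p)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Am} H.~Amann, \emph{Linear and quasilinear parabolic problems. Vol.~II: Function spaces}, Birkh\"auser, 2019.

\bibitem{Fr} J.~Franke, On the spaces $F^s_{pq}$ of Triebel-Lizorkin type: pointwise multipliers and spaces on domains, \emph{Math. Nachr.} 125 (1986), 29--68.

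\bibitem{FJ} M.~Frazier and B.~Jawerth, A discrete transform and decompositions of distribution spaces, \emph{J. Funct. Anal.} 93 (1990), 34--170.

\bibitem{Ga} A.~M.~Garsia, \emph{Martingale inequalities: Seminar notes on recent progress}, Benjamin, 1973.

\bibitem{Gr} L.~Grafakos, \emph{Modern Fourier analysis}, 2nd ed., Springer, 2009.

\bibitem{IV} L.~Ihnatsyeva and A.~V.~V\"ah\"akangas, Hardy inequalities in Triebel-Lizorkin spaces II. Aikawa dimension, arXiv:1302.5295.

\bibitem{L17} N.~Lindemulder, Difference norms for vector-valued Bessel potential spaces with an application to pointwise multipliers, \emph{J. Funct. Anal.} 272 (2017), 1435--1476.

\bibitem{L21} N.~Lindemulder, Pointwise multiplication by the characteristic function of the half-space on anisotropic vector-valued function spaces, arXiv:2105.03087.

\bibitem{LMV} N.~Lindemulder, M.~Meyries and M.~Veraar, Complex interpolation with Dirichlet boundary conditions on the half line, \emph{Math. Nachr.} 291 (2018), 2435--2456.

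\bibitem{MV} M.~Meyries and M.~Veraar, Pointwise multiplication on vector-valued function spaces with power weights, \emph{J. Fourier Anal. Appl.} 21 (2015), 95--136.

\bibitem{Ro} F.~B.~Roodenburg, Complex interpolation of power-weighted Sobolev spaces with boundary conditions, arXiv:2503.14636.

\bibitem{RS} T.~Runst and W.~Sickel, \emph{Sobolev spaces of fractional order, Nemytskij operators, and nonlinear partial differential equations}, de Gruyter, 1996.

\bibitem{Se} R.~Seeley, Interpolation in $L^p$ with boundary conditions, \emph{Studia Math.} 44 (1972), 47--60.

\bibitem{Sh} E.~Shamir, Une propri\'et\'e des espaces $H^{s,p}$, \emph{C. R. Acad. Sci. Paris} 255 (1962), 448--449.

\bibitem{St} R.~S.~Strichartz, Multipliers on fractional Sobolev spaces, \emph{J. Math. Mech.} 16 (1967), 1031--1060.

\bibitem{Tr} H.~Triebel, \emph{Theory of function spaces}, Birkh\"auser, 1983.

\bibitem{We} F.~Weisz, \emph{Martingale Hardy spaces and their applications in Fourier analysis}, Lecture Notes in Math. 1568, Springer, 1994.

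\end{thebibliography}

\end{document}
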